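\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Width dependence of the Faraday period in collisionally inhomogeneous Bose-Einstein condensates: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the spatial period of Faraday waves in a cylindrical Bose-Einstein condensate depends on the width $b$ of a Gaussian radial profile of the scattering length. Simulations and variational calculations have indicated that the period grows with $b$ and then saturates. Using the full Bogoliubov equations and no trial function, we prove this law at fixed chemical potential, for every width, chemical potential and driving frequency. The period rises strictly from its free-particle value to its homogeneous value, which it approaches as $b^{-2}$. We also prove that the law is false in general at fixed density: in a sufficiently dense condensate, widening a narrow profile can shorten the period by an arbitrarily large factor. Finally, within Thomas-Fermi hydrodynamics we prove the law at fixed atom number, and find that under slow driving the inhomogeneity raises the growth rate of the waves by up to a factor of two.
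\end{abstract}

\maketitle

\section{Introduction}

Both the confinement and the interactions of a Bose-Einstein condensate can be shaped in space and in time, which makes it a convenient medium for the study of pattern formation. Faraday waves are the simplest example. They were predicted in Ref.~\cite{Staliunas} and observed in elongated condensates under modulation of the trap \cite{Engels} and of the scattering length \cite{Nguyen}. Their period has been computed from effective one-dimensional and variational equations \cite{NCK,Nicolin}, which remain the usual analytical tools; Ref.~\cite{Review} is a recent review. Modugno, Tozzo and Dalfovo \cite{Modugno} showed that the pattern consists of counter-propagating Bogoliubov phonons at half the driving frequency.

A spatially varying scattering length \cite{Theocharis}, which optical Feshbach resonances can produce \cite{Yamazaki}, gives a further handle on the pattern. Bala\v{z}, Paun, Nicolin, Balasubramanian and Ramaswamy \cite{Balaz} studied a Gaussian radial profile of width $b$. They derived two variational dispersion relations, for wide and for narrow profiles, and simulated one set of trap parameters. They concluded that the period increases with $b$ and saturates, and that the waves appear sooner for larger $b$. They attributed both trends to an effective nonlinearity proportional to $b^2$. Simulations of binary condensates show similar trends \cite{Binary}. We know of no proof of this law, and of no treatment that covers all widths at once.

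Here we derive an exact formula for the derivative of the period with respect to $b$ at fixed chemical potential, and prove that it is positive for all parameters. It matters which quantity is held fixed. At fixed density the law fails for the full Gross-Pitaevskii equation (GPE), although it holds in the hydrodynamic approximation.

Section~\ref{sec:method} reduces the problem to the monotonicity of one function and proves that monotonicity. Section~\ref{sec:res} contains the results, and Sec.~\ref{sec:con} the conclusions.

\section{Bogoliubov treatment of the Gross-Pitaevskii equation}
\label{sec:method}

In units where $\hbar$, the atomic mass and the mean radial trap frequency equal one, the longitudinally homogeneous model of Ref.~\cite{Balaz} is
\begin{equation}
i\partial_t\psi=\left[-\tfrac12\Delta+\tfrac12(1+\epsilon\sin\omega t)^2\rho^2+g_0e^{-\rho^2/2b^2}|\psi|^2\right]\psi ,\qquad g_0>0 .
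\end{equation}
We put $s=\rho^2/2$ and $\beta=b^{-2}$. Primes denote $d/ds$, and integrals without limits run over $0<s<\infty$. The undriven ground state $\psi=g_0^{-1/2}\phi(s)e^{-i\mu t}$ satisfies
\begin{equation}
(H_0+U)\phi=\mu\phi,\qquad H_0=-\partial_s s\,\partial_s+s,\qquad U=e^{-\beta s}\phi^2 .
\label{gs}
\end{equation}
The parameter $\eta=2\pi\int\phi^2$ is $g_0$ times the number of atoms per unit length. We write $\langle\cdot\rangle$ for averages with the weight $\phi^2$, and define $L_-=H_0+U-\mu$ and $L_+=L_-+2U$.

We use the following standard facts (see, e.g., Refs.~\cite{BO,LSY} for existence and uniqueness). For $\mu>1$ and $\beta\ge0$, Eq.~(\ref{gs}) has a unique positive decaying solution. It is smooth on $[0,\infty)$ and minimizes the energy at its own norm. Moreover $L_-\ge0$, and $L_+$ has a bounded inverse with a positive kernel. The implicit function theorem then makes $\phi$ a $C^1$ function of $(\mu,\beta)$, with
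\begin{equation}
\partial_\mu\phi=L_+^{-1}\phi>0,\qquad \partial_\beta\phi=L_+^{-1}(sU\phi)>0 .
\label{dphi}
\end{equation}
Let $K=\int s\phi'^2/\int\phi^2$. Equation~(\ref{gs}) gives $\mu=K+\langle s\rangle+\langle U\rangle$. Stationarity of the energy under dilations gives $\langle s\rangle=K+\frac12\langle U\rangle+\frac{\beta}{2}\langle sU\rangle$. Hence
\begin{equation}
\langle U\rangle\le 2\mu/3,\qquad \langle sU\rangle\le 2\mu/\beta .
\label{virial}
\end{equation}

A perturbation $(f\cos Et-ih\sin Et)\cos kz$ of $\phi$ obeys the Bogoliubov equations
\begin{equation}
(L_++\kappa)f=Eh,\qquad (L_-+\kappa)h=Ef,\qquad \kappa=k^2/2 .
\label{bdg}
\end{equation}
The operator $(L_++\kappa)^{-1}(L_-+\kappa)^{-1}$ is compact and has a positive kernel. By the Perron-Frobenius-Jentzsch theorem its largest eigenvalue $E^{-2}$ is simple, and $f,h>0$. From now on $E$ denotes this lowest branch. Since $E^{-1}=\|(L_++\kappa)^{-1/2}(L_-+\kappa)^{-1/2}\|$,
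\begin{equation}
E^2=\min_{f,h}\frac{\int f(L_++\kappa)f\,\int h(L_-+\kappa)h}{(\int fh)^2}.
\label{minE}
\end{equation}
Define $\nu$ by $E^2=\kappa(\kappa+2\nu)$, and let $\lambda_+>0$ be the lowest eigenvalue of $L_+$. Inserting $f=h=\phi$ in Eq.~(\ref{minE}) gives an upper bound, and the Cauchy-Schwarz inequality gives a lower one. For every $k$,
\begin{equation}
\lambda_+/2\le\nu\le\langle U\rangle .
\label{nubounds}
\end{equation}
Thus $E$ increases strictly from $0$ to $\infty$ with $k$.

As in Refs.~\cite{Modugno,Balaz}, the Faraday wave number $k_F$ is the center of the first parametric resonance for weak driving, $E(k_F)=\omega/2$. It is unique, and the Faraday period is
\begin{equation}
p=\frac{2\pi}{k_F}=\frac{2\pi}{\omega}\left(\sqrt{\omega^2+4\nu^2}+2\nu\right)^{1/2},\qquad \nu=\nu(k_F).
\label{period}
\end{equation}
The weak-inhomogeneity formula of Ref.~\cite{Balaz} is Eq.~(\ref{period}) with $\nu$ replaced by $\langle U\rangle$, evaluated on a Gaussian.

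We now differentiate with respect to $\beta$ at fixed $\mu$ and $k$. Put
\begin{equation}
F=f/\phi,\qquad S=h/\phi,\qquad Y=3F^2+S^2,\qquad \chi=\partial_\beta\ln\phi,\qquad J=s\phi^2\chi' .
\end{equation}
The fluxes $J$, $s\phi^2S'$ and $sf^2(h/f)'$ are Wronskians of functions in the domain of $H_0$, so they vanish at $s=0$ and at infinity. Equation~(\ref{dphi}) gives
\begin{equation}
J'=\phi^2\partial_\beta U=\phi^2U(2\chi-s),
\end{equation}
and first-order perturbation theory in Eq.~(\ref{bdg}) gives
\begin{equation}
2\,\partial_\beta E\int fh=\int(3f^2+h^2)\,\partial_\beta U=\int J'Y .
\label{HF}
\end{equation}

The flux $J$ is positive for $s>0$. Otherwise it would have a nonpositive interior minimum. At that point $2\chi=s$, so $J''=\phi^2U\,[2J/(s\phi^2)-1]<0$, which is impossible at a minimum. The sign of Eq.~(\ref{HF}) will therefore follow from
\begin{equation}
Y'\ge0,\qquad Y'\not\equiv0 ,
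\label{key}
\end{equation}
which we prove in the two subsections below.

For a positive function $v$ let $\cD_vy=v^{-2}(sv^2y')'$. Define
\begin{equation}
M=\kappa+2\nu=E^2/\kappa,\qquad D=U-\nu,\qquad X=Eh/f-M .
\end{equation}
Then $M+X>0$ and $F=ES/(M+X)$. Equations~(\ref{bdg}) imply $[sf^2(h/f)']'=E(h^2-f^2)-2Ufh$, and they take the form
\begin{align}
\cD_\phi F&=(2D-X)F,\qquad \cD_\phi S=\frac{\kappa X}{M+X}\,S,\label{FS}\\
\cD_fX&=\kappa X+(M+X)(X-2D)=2(M+X)[W(X)-D].\label{Xeq}
\end{align}
Here $W(X)=X/2+\kappa X/[2(M+X)]$ is strictly increasing, with $W(0)=0$. The function $X$ does not vanish identically, because $U$ is not constant.

For the ground state we use $u=\sqrt U=e^{-\beta s/2}\phi$, which satisfies
\begin{equation}
\cL u\equiv e^{-\beta s}(se^{\beta s}u')'=\vartheta u,\qquad \vartheta=U-\mu-\frac\beta2-\gamma s,\qquad \gamma=\frac{\beta^2}{4}-1 .
\label{ueq}
\end{equation}

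One elementary observation is needed repeatedly.

\emph{Flux principle.} Let $j=ay'$, with $a>0$ for $s>0$ and $j(0)=0$. Let $j'=a_1[w(y)-d(s)]$, with $a_1>0$ and $w$ strictly increasing. Assume that, as $s\to\infty$, either $j\to0$ or $0<y\to0$. If $(s_1,s_2)$ is a maximal interval on which $y'>0$, then:

(i) $w(y)\ge d$ at $s_1$;

(ii) if $d$ is nonincreasing on $[s_m,\infty)$, then $w(y)<d$ on $[s_1,s_2)\cap[s_m,\infty)$.

\noindent In particular, $y'\le0$ everywhere if $d$ is nonincreasing everywhere.

Indeed, $j(s_1)=0$ and $j>0$ to the right of $s_1$, which gives (i). If (ii) failed at some point, then $w(y)>d$ from there up to $s_2$. The flux would keep increasing, so $s_2=\infty$, contrary to the assumed behavior at infinity.

\subsection{Weakly inhomogeneous collisions}
\label{sec:weak}

Let $b\ge1/\sqrt2$, including $b=\infty$, so that $\gamma\le0$. The flux principle applied to Eq.~(\ref{ueq}), with $w(u)=u^2$ and $d=\mu+\beta/2+\gamma s$, gives $U'\le0$. Applied next to Eq.~(\ref{Xeq}), it gives $X'\le0$.

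By Eq.~(\ref{FS}), the derivative of the flux $s\phi^2S'$ has the sign of $X$. It is therefore first nonnegative and then nonpositive. The flux vanishes at both ends, so $S'\ge0$, and $S'\not\equiv0$ because $X\not\equiv0$. Then $F=ES/(M+X)$ is also nondecreasing, and Eq.~(\ref{key}) follows. This argument works whenever $U'\le0$.

\subsection{Strongly inhomogeneous collisions}
\label{sec:strong}

Let $b<1/\sqrt2$, so that $\gamma>0$. Now $U$ can increase inside the hollow core, and $F$ need not be monotone. We show that $Y$ is monotone nevertheless.

\emph{Step 1: two bounds on $U$.} For all $s$,
\begin{equation}
U\le\mu+\beta+\gamma s,\qquad \frac{U'}{U}\le\frac{\beta}{2+\beta s}.
\label{Ubounds}
\end{equation}
For the first bound take $\bar u=(\mu+\beta+\gamma s)^{1/2}$. Since $\gamma\le\beta(\mu+\beta)$, we have $\cL\bar u/\bar u\le\gamma(1+\beta s)/(2\bar u^2)\le\beta/2$. At a maximum of $u/\bar u$ we have $\vartheta\le\cL\bar u/\bar u\le\beta/2$, which says $u\le\bar u$ there. Hence $u\le\bar u$ everywhere, that is, $\vartheta\le\beta/2$.

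For the second bound take $v=(2+\beta s)^{1/2}$ and $r=u/v$. Then
\begin{equation}
(se^{\beta s}v^2r')'=e^{\beta s}v^4r\,(r^2-\Theta),\qquad
\Theta=\frac{\mu+\beta/2+\gamma s}{2+\beta s}+\frac{\beta(2t^2+5t+4)}{4(2+t)^3},\qquad t=\beta s .
\end{equation}
The derivatives of the two terms of $\Theta$ have the signs of $-2-\beta\mu$ and $-(t^2+t+1)$. So $\Theta$ decreases, and the flux principle gives $r'\le0$, as claimed.

\emph{Step 2: the shape of $U$.} Let $(s_1,s_2)$ be a maximal interval on which $U'>0$. By (i), $\vartheta(s_1)\ge0$. Suppose $s_1>0$. Then $\vartheta'(s_1)=-\gamma<0$, so $\vartheta>0$, and hence $U'<0$, just to the left of $s_1$. On the maximal interval $(s_0,s_1)$ where $U'<0$, the function $\vartheta$ decreases and is therefore positive. The flux $se^{\beta s}u'$ then increases strictly between two of its zeros, which is impossible.

So either $U'\le0$ everywhere and Sec.~\ref{sec:weak} applies, or $U'>0$ exactly on an interval $(0,s_m)$. We assume the latter. On $[0,s_m]$ we have $U\ge U(0)\ge\mu+\beta/2$. Since $\nu\le2\mu/3$ by Eqs.~(\ref{virial}) and (\ref{nubounds}), we also have $D\ge U/3>0$ there.

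On the same interval, Eq.~(\ref{Ubounds}) gives $s(U'/U)^2\le\beta/8$ and $2\vartheta\le\vartheta+\beta/2\le U-\mu\le D$. Using Eq.~(\ref{ueq}),
\begin{equation}
\cD_\phi U=2\vartheta U+\frac{3sU'^2}{2U}\le UD+\frac{3\beta U}{16}\le(U+\beta)D\qquad\text{on }[0,s_m].
\label{DU}
\end{equation}

\emph{Step 3: $S$ is nondecreasing.} Write Eq.~(\ref{Xeq}) as $\cD_fX=(\kappa+M+X)X-2(M+X)D$. Multiply by $f^2$ and integrate over a maximal interval on which $X<0$. The boundary fluxes make the left side nonnegative, so $D<0$ somewhere in that interval. In the same way, $D>0$ somewhere in each maximal interval on which $X>0$.

By Step 2, $D$ is never positive to the right of a point where it is negative. The same is therefore true of $X$. As in Sec.~\ref{sec:weak}, it follows that $S'\ge0$ and $S'\not\equiv0$.

\emph{Step 4: if $M\ge6D(0)$, then $X\le3D$ on $[0,s_m]$.} The hypothesis and $9\nu\le6\mu$ imply
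\begin{equation}
\kappa\ge6\mu+3\beta-8\nu\ge3\beta+\nu .
\end{equation}
Suppose that $X-3D$ has a positive maximum over $[0,s_m]$, attained at $s_*$. At this point $W(X)>D$, and
\begin{equation}
M+X>\kappa-\nu+3U\ge3(U+\beta).
\label{MX}
\end{equation}
If $s_*=s_m$, then $X'(s_m)\ge3U'(s_m)=0$ and the flux $sf^2X'$ is increasing at $s_m$. So $X'>0$ just beyond $s_m$, which contradicts (ii). Hence $s_*<s_m$, and at $s_*$
\begin{equation}
\cD_fX\le3\cD_fU=3\cD_\phi U+6sU'F'/F .
\label{contact}
\end{equation}

The last term vanishes if $s_*=0$. If $s_*>0$, then $X'=3U'\ge0$ at $s_*$, so $F'/F\le S'/S$ there. On $[0,s_*]$ we have $X\le X(s_*)$, and $e^{-\beta s}\phi^2S=US$ is nondecreasing. Integrating Eq.~(\ref{FS}) for $S$ from $0$ to $s_*$ thus gives
\begin{equation}
\frac{sS'}{S}\le\frac{\kappa X}{\beta(M+X)}\qquad\text{at }s_* .
\end{equation}
Since $U'\le\beta U/2$, the last term of Eq.~(\ref{contact}) is at most $3U\kappa X/(M+X)$. With Eqs.~(\ref{DU}) and (\ref{MX}) we obtain $\cD_fX<(M+X)D+\kappa X$. But Eq.~(\ref{Xeq}) and $X>3D$ give the opposite inequality. This contradiction proves the claim.

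\emph{Step 5: $Y$ is nondecreasing.} At points where $X'\le0$ we have $F'\ge0$, and so $Y'\ge2SS'\ge0$. It remains to consider a maximal interval $(s_1,s_2)$ on which $X'>0$. By (i) and (ii), $s_1<s_m$ and $W(X)\ge D>0$ at $s_1$. Hence $X>0$ on the whole interval. Equation~(\ref{FS}) gives
\begin{equation}
\cD_\phi Y\ge2F^2q,\qquad q=6D-2X+\frac{X^2}{M}=6D-M+\frac{(X-M)^2}{M}.
\end{equation}
We check that $q>0$ on $(s_1,s_2)$ in each of three cases.
\begin{itemize}
\item For $s\ge s_m$, (ii) gives $X\le2W(X)<2D$, so $q>0$.
\item For $s\le s_m$ and $M<6D(0)$, the second form of $q$ is positive.
\item For $s\le s_m$ and $M\ge6D(0)$, Step 4 gives $q\ge X^2/M>0$.
\end{itemize}
The flux $s\phi^2Y'$ is nonnegative at $s_1$, because $s_1=0$ or $X'(s_1)=0$. It increases strictly on $(s_1,s_2)$, so $Y'>0$ there. Together with $S'\not\equiv0$, this proves Eq.~(\ref{key}) for all $b$.

\section{Results}
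\label{sec:res}

We first hold the chemical potential fixed. This is the relevant comparison for long segments of one condensate that have different widths $b$ and are in equilibrium with each other.

\medskip
\noindent\textbf{Result 1.} \emph{For every $\mu>1$, $\omega>0$ and $b>0$,}
\begin{equation}
\left(\frac{\partial p}{\partial b}\right)_{\mu}=\frac{4\pi}{(k_Fb)^3}\,\frac{\int JY'}{\int(f^2+h^2)}>0 .
\label{main}
\end{equation}
\emph{As $b\to0$, $p\to2\pi/\sqrt\omega$. As $b\to\infty$, $p=p_\infty-Ab^{-2}+o(b^{-2})$, where $p_\infty$ is the period for a homogeneous scattering length and $A>0$.}
\medskip

To prove this, integrate Eq.~(\ref{HF}) by parts. The boundary term at infinity vanishes, because $Y'\ge0$ implies
\begin{equation}
J(s)Y(s)\le\int_s^\infty|J'|Y=\int_s^\infty|\partial_\beta U|(3f^2+h^2)\to0 .
\end{equation}
Thus $2\,\partial_\beta E\int fh=-\int JY'<0$. Perturbation theory also gives $2\,\partial_kE\int fh=k\int(f^2+h^2)$. Differentiating $E(k_F,\beta)=\omega/2$ now yields Eq.~(\ref{main}). The same calculation holds at $\beta=0$, and it gives the expansion for large $b$, with $A=2\pi k_F^{-3}\int JY'/\int(f^2+h^2)$ evaluated at $\beta=0$.

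For small $b$ we need two estimates. Below, $C$ and $C'$ denote positive constants that depend only on an upper bound for $\mu$. Let $v>0$ be a ground state of $H_0+P$, with $P\ge0$, $\int v^2=1$ and eigenvalue $\lambda\le C$. Then
\begin{equation}
v\le\lambda H_0^{-1}v\le C,\qquad sv'(s)=\int_0^s(\sigma+P-\lambda)\,v\,d\sigma .
\label{v}
\end{equation}
The first estimate holds because $H_0^{-1}$ maps $L^2$ boundedly into $L^\infty$ in two dimensions. For $s\ge b$ the identity gives $sv'\ge\int_0^bPv-Cs$. Divide by $s$, integrate over $(b,1)$, and take $v=\hat\phi\equiv\phi/\|\phi\|$ and $P=U$. For $b\le1/2$ the result is
\begin{equation}
\int_0^bU\hat\phi\le\frac{C}{\ln(1/b)} .
\label{log}
\end{equation}
With Eq.~(\ref{virial}) this gives $\langle U\rangle\le C/\ln(1/b)+\langle sU\rangle/b\le C/\ln(1/b)+2\mu b$. So $\nu\to0$ as $b\to0$, and Eq.~(\ref{period}) completes the proof of Result 1.

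For the trap and the drive used in Ref.~\cite{Balaz}, the oscillator length is $0.85\,\mu$m and $\omega=250/160$. The lower limit $2\pi/\sqrt\omega$ is then $4.3\,\mu$m. The period reported there for the narrowest profile is $5.4\,\mu$m.

We next hold the density fixed. By Eq.~(\ref{dphi}), $\eta$ increases with $\mu$ and with $\beta$, so $\mu$ increases with $b$ at fixed $\eta$. The chain rule gives
\begin{equation}
\left(\frac{\partial p}{\partial b}\right)_\eta=\left(\frac{\partial p}{\partial b}\right)_\mu+\left(\frac{\partial p}{\partial\mu}\right)_b\left(\frac{\partial\mu}{\partial b}\right)_\eta .
\label{chain}
\end{equation}
By Result 1, the period increases with $b$ at fixed density wherever it does not decrease with density at fixed $b$. This proviso cannot be dropped.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\Lambda=\ln\eta$, $b_1=(\eta\Lambda)^{-1/2}$ and $b_2=\Lambda\eta^{-1/2}$. For all sufficiently large $\eta$ we have $b_1<b_2$, and yet, at the same $\eta$,}
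\begin{equation}
p(b_1)>p(b_2)\qquad\text{for every }\omega>0 .
\end{equation}
\emph{For $\omega\le\Lambda^{-2}$, the ratio $p(b_1)/p(b_2)$ is at least a positive constant times $\sqrt\Lambda$.}
\medskip

By Eqs.~(\ref{nubounds}) and (\ref{period}), it suffices to show that $\langle U\rangle\le C/\Lambda^2$ at $b_2$ and that $\lambda_+\ge C'/\Lambda$ at $b_1$. In both cases $U=(\eta/2\pi)e^{-\beta s}\hat\phi^2$. A fixed trial function supported in $1\le s\le2$ bounds the energy per atom by a constant times $1+\eta e^{-\beta}$. Since $\mu$ is at most twice that energy, it stays bounded as $\eta\to\infty$. Equation~(\ref{v}) then gives $U\le C\eta e^{-\beta s}$.

Take $b=b_2$, so that $\eta b^2=\Lambda^2$. For $s\le b^2$, Eq.~(\ref{Ubounds}) gives $U\le C\beta$, and hence $\hat\phi\le C/\Lambda$. Equation~(\ref{log}) and the exponential bound on $U$ give
\begin{equation}
\int U\hat\phi\le C/\Lambda+C\Lambda^2e^{-1/b}\le C/\Lambda .
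\end{equation}
By Eq.~(\ref{v}), $s\hat\phi'\le C/\Lambda+Cs^2$. For $s\ge b^2$ it follows that $\hat\phi\le C(1+\ln\beta s)/\Lambda+Cs^2$. Therefore
\begin{equation}
\langle U\rangle=\frac{\eta}{2\pi}\int e^{-\beta s}\hat\phi^4\le C\eta b^2(\Lambda^{-4}+b^{16})\le C/\Lambda^2 .
\end{equation}

Now take $b=b_1$, so that $\eta b^2=1/\Lambda$. Let $v$ be the normalized ground state of $H_0+P$, with $P=U$ or $P=3U$. Its eigenvalue is at most $\mu+2\langle U\rangle\le C$. Since $\int sv^2\le C$, half of its norm lies in a fixed interval $[0,R]$, and so $\max_{[0,R]}v\ge C'$. Gronwall's inequality applied to Eq.~(\ref{v}) gives
\begin{equation}
\max_{[0,R]}v\le v(0)\exp\left[\int_0^R\frac{ds}{s}\int_0^s(\sigma+P)\,d\sigma\right]\le v(0)\,e^{C+C\eta b^2\ln\beta}\le Cv(0).
\end{equation}
Thus $v(0)\ge C'$. Equation~(\ref{v}) also gives $v'\ge-C$, so $v\ge C'$ on $[0,b^2]$ for large $\eta$. This applies both to $\hat\phi$ and to the ground state $v_+$ of $L_+$. From $L_+\hat\phi=2U\hat\phi$ we obtain
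\begin{equation}
\lambda_+\ge\lambda_+\int v_+\hat\phi=2\int Uv_+\hat\phi\ge C'\eta b^2=C'/\Lambda ,
\end{equation}
which proves Result 2.

The effective nonlinearity $2\pi g_0b^2$ of Ref.~\cite{Balaz} therefore does not determine the period. It grows by a factor $\Lambda^3$ between $b_1$ and $b_2$, but the atoms are expelled from the region where they interact. The logarithms are those familiar from point interactions in two dimensions \cite{Carlone}. Result 2 is an asymptotic statement about the GPE, at widths far below those simulated in Ref.~\cite{Balaz}, and it does not conflict with those simulations.

For wider profiles and $\mu\gg1$ we turn to the hydrodynamic approximation, used for homogeneous interactions by Zaremba \cite{Zaremba} and Stringari \cite{Stringari}. It neglects the quantum pressure, so that $U=\mu-s$ on $[0,\mu]$ and $F=ES/2U$. The equation for $S$ becomes
\begin{equation}
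-\left[2s(\mu-s)e^{\beta s}S'\right]'+k^2(\mu-s)e^{\beta s}S=E^2e^{\beta s}S ,
\label{hydro}
\end{equation}
with $S$ regular at both ends. An axial trap is included through the local chemical potential $\mu(z)=\mu_0-\Omega_z^2z^2/2$.

\medskip
\noindent\textbf{Result 3.} \emph{Within Eq.~(\ref{hydro}), the period increases strictly with $b$ at fixed density, for all $b$ and $\omega$. In an axial trap with a fixed number of atoms, the same holds for $2\pi/\bar k$, where $\bar k$ is the local $k_F$ averaged over the length of the cloud, as in Ref.~\cite{Balaz}.}
\medskip

The lowest eigenfunction $S$ is positive. The flux $s(\mu-s)e^{\beta s}S'$ vanishes at both ends, and its derivative has the sign of $k^2(\mu-s)-E^2$. Hence $S'>0$ and $E^2<k^2\mu$. Differentiate the Rayleigh quotient with respect to $\beta$, and simplify using Eq.~(\ref{hydro}) multiplied by $sS$. This gives
\begin{equation}
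\partial_\beta E^2\int_0^\mu e^{\beta s}S^2=-2\int_0^\mu s(\mu-s)e^{\beta s}SS'<0 .
\end{equation}

Next we show that $E$ increases with $\mu$. In the variable $\tau=\mu-s$, $E$ is the largest number for which
\begin{equation}
\int_0^\mu e^{-\beta\tau}\left[2\tau(\mu-\tau)S_\tau^2+(k^2\tau-E^2)S^2\right]d\tau\ge0\qquad\text{for all }S .
\label{form}
\end{equation}
Let $\mu_1<\mu_2$, with frequencies $E_1$ and $E_2$. If $E_2^2\ge k^2\mu_1$, then $E_1<E_2$ because $E_1^2<k^2\mu_1$. Otherwise take the eigenfunction for $\mu_2$, for which the integral (\ref{form}) vanishes. Its integrand is positive on $(\mu_1,\mu_2)$, so the integral over $(0,\mu_1)$ is negative. Replacing $\mu_2$ by $\mu_1$ in the gradient term lowers it further, and again $E_1<E_2$.

Since $E$ also increases with $k$, the wave number $k_F$ decreases with both $\mu$ and $b$. The density $\eta=2\pi\int_0^\mu(\mu-s)e^{\beta s}ds$ increases with $\mu$ and $\beta$. Widening the profile therefore raises $\mu$ at fixed density, and raises $\mu_0$ at fixed atom number. In the trap, $\mu(z)=\mu_0(1-\zeta^2)$, where $\zeta$ is $z$ divided by the half-length of the cloud. So $k_F$ decreases at every $\zeta$, and its average decreases too. This proves Result 3.

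For long waves the period has a closed form at all widths. With $x=\mu/b^2$,
\begin{equation}
\eta=2\pi b^4(e^x-1-x),\qquad c^2=\frac{\eta}{\partial_\mu\eta}=b^2\left(1-\frac{x}{e^x-1}\right),\qquad p\simeq\frac{4\pi c}{\omega},
\label{sound}
\end{equation}
where $c$ is the speed of sound. For $x\to0$ this is the known value $c^2=\mu/2$ \cite{Zaremba,Stringari}. For $x\gg1$ the period is $4\pi b/\omega$, independent of the density and of $g_0$.

Finally, we derive the growth rate $\Gamma$ to leading order in $\epsilon$ and $\omega$, in the adiabatic approximation. The radial profile then follows the trap frequency $\Omega$ at fixed $\eta$, and a density wave obeys $\delta\ddot n+c^2(t)k^2\delta n=0$. The first Mathieu resonance of this equation has $\Gamma=(\epsilon\omega/8)\,|\partial\ln c^2/\partial\ln\Omega|$.

The two-dimensional scale invariance of the interaction \cite{PR} implies that $c^2/\Omega$ depends only on $\eta$ and $\Omega b^2$. Therefore
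\begin{equation}
\Gamma=\frac{\epsilon\omega}{8}\left|1+\left(\frac{\partial\ln p}{\partial\ln b}\right)_\eta\right| .
\label{rate}
\end{equation}
The value $\epsilon\omega/8$ belongs to the homogeneous case, studied in Ref.~\cite{Kagan}. Wherever the period increases with $b$, slowly driven waves grow faster than they do for homogeneous interactions.

With Eq.~(\ref{sound}), the factor multiplying $\epsilon\omega/8$ is $2e^x(e^x-1-x)/(e^x-1)^2$. Its derivative has the sign of $x/2-\tanh(x/2)>0$, so it rises from $1$ to $2$ as the profile narrows. The faster onset at larger $b$ reported in Ref.~\cite{Balaz}, for drives comparable to the trap frequency, is thus reversed under slow driving.

\section{Conclusions}
\label{sec:con}

The growth and saturation of the Faraday period with the width of a Gaussian interaction profile is an exact property of the Bogoliubov spectrum at fixed chemical potential. It holds for every width, chemical potential and driving frequency, including the hollow-cylinder regime. At fixed density it is not a general law, since it fails for narrow profiles in dense condensates. In the hydrodynamic approximation it does hold at fixed atom number, and under slow driving the slope of the period also fixes the growth rate.

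Results 1 and 2 involve no approximation to the GPE spectrum, whereas Result 3 and Eq.~(\ref{rate}) hold within the approximations stated. All of them concern the lowest axisymmetric branch under weak driving. We have not treated resonant driving or the nonlinear evolution of the pattern. It remains open whether the full GPE obeys the law at fixed density for all profiles wider than the oscillator length. Equation~(\ref{chain}) reduces that question to a lower bound on the dependence of the period on density.

\end{document}
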